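\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\mathcal{BR}}
\newcommand{\Bz}{\overline{B^0}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sla}[1]{\not\!#1}
\begin{document}

\title{$B$ decays to three charm quarks from the threshold expansion of QCD:\\
$B\to J/\psi\,(\eta_c)\,D\,\ell\nu_\ell$ and $J/\psi\,(\eta_c)\,D\,\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We derive the amplitudes for $\Bz\to J/\psi\,(\eta_c)\,D^+\ell^-\bar\nu_\ell$ and $\Bz\to J/\psi\,(\eta_c)\,D^+\pi^-$, so far known only in a potential model, by expanding QCD around the triple-charm threshold. At leading power the semileptonic form factors reduce to the $J/\psi$ decay constant and two rescattering functions, equal to $1+O(1/N_c^2)$ and $O(1/N_c)$. Factorized pion emission, the mechanism assumed until now, cannot exceed about 50 times the semileptonic rate. The nonleptonic modes proceed instead by $W$ exchange, and are fixed by chiral symmetry and the matrix elements that govern $B$ lifetimes. At leading order we obtain $\BR(J/\psi D^+e\bar\nu)=3\times10^{-13}$, $\BR(\eta_cD^+e\bar\nu)=7\times10^{-12}$, $\BR(J/\psi D^+\pi^-)=6\times10^{-10}$ and $\BR(\eta_cD^+\pi^-)=8\times10^{-9}$. An estimate of $D\pi$ rescattering raises the last figure to $2\times10^{-8}$.
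\end{abstract}

\noindent The subject of this article is the pair of decays
\begin{align}
&\Bz\to J\,D^+\ell^-\bar\nu_\ell\,,\label{sl}\\
&\Bz\to J\,D^+\pi^-\,,\label{nl}
\end{align}
where $J=J/\psi$ or $\eta_c$. Interest in such final states arose from the suggestion that intrinsic charm in the $B$ meson could lift their branching ratios to $10^{-4}$ \cite{hou}. Belle and BaBar excluded that level \cite{belle}, and LHCb has since reached $\BR(\Bz\to J/\psi D^0)<9.6\times10^{-7}$ at 90\% CL \cite{lhcb}. To interpret further searches one needs the conventional rates.

To our knowledge the only calculation of (\ref{sl}) and (\ref{nl}) is that of Eilam, Ladisa and Yang \cite{ELY2}. With a relativistic potential model they found about $10^{-13}$ for both semileptonic modes. Assuming factorized pion emission, they found $3.1\times10^{-8}$ ($J/\psi$) and $3.5\times10^{-8}$ ($\eta_c$) for the nonleptonic ones. Their results depend on a poorly known light quark mass and leave out the $D^*$ pole and final state interactions. The two-body decays $\Bz\to JD^{(*)0}$ have been computed with a hard gluon creating the charm pair \cite{ELY1,LLQ}; the $J/\psi D^0$ rate of \cite{LLQ} lies above the LHCb limit. The inclusive process $b\to cc\bar c\,\ell\bar\nu$ has also been studied, including its expansion at threshold \cite{incl}.

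Our aim is to replace the model of \cite{ELY2} by the first term of a systematic expansion. This is possible because the energy release
\begin{equation}
\Delta=m_B-m_J-m_D=313~{\rm MeV}~(J/\psi),\qquad 426~{\rm MeV}~(\eta_c)
\end{equation}
is small. The charm pair is created at short distance, while everything else is slow or soft in the whole phase space. Our tools are standard: nonrelativistic QCD \cite{nrqcd}, heavy quark symmetry \cite{hqs} and heavy meson chiral theory \cite{chiral}. The idea of normalizing an exclusive $W$-exchange amplitude by four-quark matrix elements is taken from \cite{EGN}, and that of combining lifetime matrix elements with the soft pion theorem from \cite{volo}. The new results are the form factors (\ref{amps}), the widths (\ref{width}), the bound (\ref{bound}) and the three-body spectrum (\ref{spectrum}) with its consequences.

We first specify the expansion. Let $m$ be the charm mass, $v$ the quark velocity in charmonium and $N=3$ the number of colours. We take
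\begin{equation}
m\gg mv\gg mv^2\gg\Lambda_{\rm QCD}\,,\qquad \Delta\ll mv\,,\label{scales}
\end{equation}
and keep the leading term in $\alpha_s(2m)$, $v^2$, $\Lambda_{\rm QCD}/m$ and $\Delta/m$. To this accuracy $m_b=3m$, and all heavy quarks are at rest in the hard process. The three scales then act in turn. At the scale $m$ the cluster $cc\bar c$ is created at a point. At the scale $mv$ it evolves under Coulomb forces, which must be summed to all orders, into a charmonium and a charm quark. Soft gluons see only the total colour of the cluster, up to multipole corrections. That colour must therefore be a triplet, and the light degrees of freedom see one static triplet source replaced by another.

Heavy states are normalized nonrelativistically and overall phases are dropped. We write $b,c$ for static two-component fields, $u,d$ for left-handed Weyl fields, and $\bar\sigma^\mu=(1,-\vec\sigma)$. Then $\bar c\gamma^\mu(1-\gamma_5)b\to c^\dagger\bar\sigma^\mu b$ and $\bar d\gamma^\mu(1-\gamma_5)u=2d^\dagger\bar\sigma^\mu u$. The quark from the weak vertex is $c_1$, and the created pair is $c_2\bar c$. The kinetic energy of the $JD$ system is $T$ and its reduced mass is $\mu$. All amplitudes follow from four rules, which are derived in the Appendix.

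\medskip\noindent
1) The hard gluon couples to the current $j^{ia}=c_2^\dagger\sigma^iT^a\chi$, where $\chi$ creates the antiquark. With $\mathcal J=\sigma^iT^aj^{ia}$, one multiplies the weak vertex by $g_s^2/4m^2$ and sums over the single replacements
\begin{equation}
b\to\frac{\mathcal Jb}{4m},\qquad c_1^\dagger\to\frac{c_1^\dagger\mathcal J}{4m},\qquad
u\to-\frac{\mathcal Ju}{2m},\qquad d^\dagger\to\frac{d^\dagger\mathcal J}{2m}.\label{r1}
\end{equation}
The result has the form $(g_s^2/16m^3)\,j^{ia}\,c_1^\dagger X^{ia}b$.

\medskip\noindent
2) The charmonium is formed by the substitution
\begin{equation}
j^{ia}\,c_1^\dagger X^{ia}b\;\to\;\frac{\psi(0)}{\sqrt{2N}}\;c^\dagger\,T^a\Sigma^iX^{ia}\,b\,,\qquad
\Sigma^i=F_d\,\sigma^iM+F_e\,\Tr(\sigma^iM)\,.\label{r2}
\end{equation}
Here $\psi(0)$ is the wave function at the origin, $M=1$ for $\eta_c$ and $M=\vec\sigma\cdot\vec\epsilon^{\,*}$ for $J/\psi$. The functions $F_d(T)$ and $F_e(T)$ contain all direct and exchange Coulomb rescattering. They are the same for (\ref{sl}) and (\ref{nl}), and satisfy
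\begin{equation}
F_d=1+O(1/N^2)\,,\qquad F_e=O(1/N)\,.\label{largeN}
\end{equation}

\noindent
3) For any spin matrix $S$,
\begin{equation}
\langle D^{(*)+}|c^\dagger Sb|\Bz\rangle=\tfrac12\Tr(HS)\,,\label{r3}
\end{equation}
with $H=1$ for $D$ and $H=\vec\sigma\cdot\vec e^{\,*}$ for $D^*$.

\medskip\noindent
4) For a four-quark operator with spin matrices $S,Y$ and colour matrix $\mathcal K$ acting on the heavy and light lines,
\begin{equation}
\langle D^{(*)0}|(c^\dagger Sb)(d^\dagger Yu)_{\mathcal K}|\Bz\rangle
=\frac{\Phi^2}{16}\,W[\mathcal K]\,\Tr(HSY)\,,\qquad W[\mathcal K]=\frac{\Tr(P\mathcal K)}{N^2}\,.\label{r4}
\end{equation}
Here $P$ exchanges the two colours and $\Phi^2=f_Bf_D\sqrt{m_Bm_D}$. This rule uses the computed values of the lifetime bag parameters \cite{bag}.

\medskip
For the semileptonic decay, rule 1 gives $X^{ia}=T^a\{\bar\sigma^\mu,\sigma^i\}$. This is $2T^a\sigma^i$ for $\mu=0$ and $-2T^a\delta^{ij}$ for $\mu=j$. Rules 2 and 3 then give, for $\mathcal A^\mu=\langle JD^{(*)}|\bar c\gamma^\mu(1-\gamma_5)b|\Bz\rangle$,
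\begin{equation}
\mathcal A^0=\frac a2\Tr(H\Sigma^i\sigma^i)\,,\qquad \mathcal A^j=-\frac a2\Tr(H\Sigma^j)\,,\qquad
a=\frac{C_Fg_s^2\,\psi(0)}{8\sqrt{2N}\,m^3}=\frac{\pi\alpha_sf_\psi}{9\,m^{5/2}}\,,
\end{equation}
where we used $|\psi(0)|^2=mf_\psi^2/6$. We take the traces with $\sigma^i\sigma^k\sigma^i=-\sigma^k$, and define $\mathcal N=\sum_{\rm pol}(|\mathcal A^0|^2+|\vec{\mathcal A}|^2)/a^2$:
\begin{equation}
\begin{array}{l|ccc}
 &\mathcal A^0/a&-\vec{\mathcal A}/a&\mathcal N\\ \hline
\eta_cD&3F_d&0&9|F_d|^2\\
\eta_cD^*&0&F_d\,\vec e^{\,*}&3|F_d|^2\\
J/\psi D&0&(F_d+2F_e)\,\vec\epsilon^{\,*}&3|F_d+2F_e|^2\\
J/\psi D^*&(2F_e-F_d)\,\vec\epsilon^{\,*}\!\cdot\vec e^{\,*}&iF_d\,\vec\epsilon^{\,*}\!\times\vec e^{\,*}&6|F_d|^2+3|F_d-2F_e|^2
\end{array}\label{amps}
\end{equation}
No light quark mass or model wave function appears. The $\eta_c$ modes have no $1/N$ correction, because the gluon creates the pair with spin one. At equal $T$ their weights are in the ratio $3:1$ for any rescattering.

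Of the nineteen form factors defined in \cite{ELY2}, only two combinations enter at leading power:
\begin{align}
|(m_{\eta_c}+m_D)w_++(m_{\eta_c}-m_D)w_-|&=3a\,|F_d|\sqrt{8m_Bm_Dm_{\eta_c}}\,,\nonumber\\
m_B^2\,|C_1^{J/\psi}|&=a\,|F_d+2F_e|\sqrt{8m_Bm_Dm_{J/\psi}}\,.
\end{align}
Here $C_1^{J/\psi}$ is the form factor multiplying $g^{\mu\nu}$. All the others multiply tensors that vanish at threshold.

The leptons, taken massless, carry the energy $E=\Delta-T$. Their phase space is that of an allowed $\beta$ decay:
\begin{equation}
\frac{d\Gamma_e}{dT}=\frac{G_F^2|V_{cb}|^2}{60\pi^3}\,E^5\rho(T)\sum_{\rm pol}\left(|\mathcal A^0|^2+|\vec{\mathcal A}|^2\right),\qquad
\rho(T)=\frac{(2\mu)^{3/2}\sqrt T}{4\pi^2}\,.\label{dGe}
\end{equation}
Since $\int_0^1dx\sqrt x\,(1-x)^5=512/9009$, the width is
\begin{equation}
\Gamma_e=\frac{32\,G_F^2|V_{cb}|^2}{135135\,\pi^5}\;a^2\,\langle\mathcal N\rangle\,(2\mu)^{3/2}\,\Delta^{13/2}\,.\label{width}
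\end{equation}
The average is taken with the weight $\sqrt T(\Delta-T)^5$. At leading order in $1/N$, $\langle\mathcal N\rangle=9,\,3,\,3,\,9$ for the four rows of (\ref{amps}).

We use $m=m_{J/\psi}/2=1.55$ GeV, $\alpha_s(2m)=0.25$, $f_\psi=0.41$ GeV \cite{hpqcd}, $|V_{cb}|=0.041$, $\tau_{B^0}=1.517$ ps and physical hadron masses. Then $a=0.0120$ GeV$^{-3/2}$, and with $F_d=1$, $F_e=0$,
\begin{align}
\BR(\eta_cD^+e\bar\nu)&=7.1\times10^{-12}, &\BR(\eta_cD^{*+}e\bar\nu)&=1.9\times10^{-13},\nonumber\\
\BR(J/\psi D^+e\bar\nu)&=3.3\times10^{-13}, &\BR(J/\psi D^{*+}e\bar\nu)&=2.2\times10^{-14}.\label{BRsl}
\end{align}
The $\eta_cD$ mode exceeds the $J/\psi D$ mode by a factor of 22, of which 3 comes from spin and the rest from $\Delta^{13/2}$. This ratio does not depend on $\alpha_s$, $m$ or $f_\psi$.

We turn to the nonleptonic decays, beginning with the mechanism of \cite{ELY2}. Let $q=\sqrt{E^2-m_\pi^2}$ be the pion momentum, $f_\pi=130.2$ MeV, and $a_1=C_1+C_2/3$, where $C_{1,2}$ are the current-current Wilson coefficients. Factorized emission has the amplitude $(G_F/\sqrt2)V_{cb}V_{ud}^*\,a_1f_\pi\,q_\mu\mathcal A^\mu$. After integrating over the pion direction,
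\begin{equation}
\frac{d\Gamma_{\rm em}}{dT}=\frac{G_F^2|V_{cb}V_{ud}|^2a_1^2f_\pi^2}{4\pi}\,q\,\rho(T)\sum_{\rm pol}\left(E^2|\mathcal A^0|^2+\frac{q^2}3|\vec{\mathcal A}|^2\right).\label{dGem}
\end{equation}
At each $T$ with $E>m_\pi$, the ratio of (\ref{dGem}) to (\ref{dGe}) is at most $15\pi^2a_1^2|V_{ud}|^2f_\pi^2\,q/E^3$. The maximum of $q/E^3$ is $2/(3\sqrt3\,m_\pi^2)$. Therefore
\begin{equation}
\frac{\Gamma_{\rm em}}{\Gamma_e}\le\frac{10\pi^2}{\sqrt3}\,a_1^2|V_{ud}|^2\,\frac{f_\pi^2}{m_\pi^2}\simeq50\,.\label{bound}
\end{equation}
For $J/\psi D$ we have $\mathcal A^0=0$, and $q^3/E^5\le0.186/m_\pi^2$ lowers the bound to 8.

The bound (\ref{bound}) does not use our values of the form factors, and it allows any dependence on the $JD$ relative momentum. It needs only that $\mathcal A^\mu$ be independent of the small momentum carried by the current, which holds up to $O(\Delta/m)$. The numbers of \cite{ELY2} give $\Gamma_{\rm em}/\Gamma_e\simeq3\times10^5$, so they cannot both hold in QCD. Inserting (\ref{amps}) in (\ref{dGem}), we find that emission alone gives branching ratios of $2\times10^{-12}$ for $J/\psi$ and $1.5\times10^{-10}$ for $\eta_c$.

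Emission is small because it vanishes with the pion four-momentum. Two other amplitudes do not. The weak Hamiltonian contains the light quarks as a left-handed pair $\bar du$. Its commutator with an axial charge therefore equals, up to a sign, its commutator with the isospin charge. For the emission of a $\pi^-$ this replaces $\bar du$ by $\bar uu-\bar dd$. By the Wigner--Eckart theorem, the matrix element of the latter for $\Bz\to JD^+$ has the same modulus as that of $\bar du$ for $\Bz\to JD^0$. The soft pion theorem thus gives a contact term $\mathcal M_D/f_\pi$, where $\mathcal M_D$ is the amplitude for $\Bz\to JD^0$.

The second amplitude is the pole $\Bz\to JD^{*0}\to JD^+\pi^-$. There is no $B^*$ pole, since no meson $b\bar q$ has charge $+1$. Write the $JD^{*0}$ amplitude as $\vec{\mathcal M}_{D^*}\cdot\vec e^{\,*}$, and let $g=0.57$ be the $D^*D\pi$ coupling. Up to a relative phase,
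\begin{equation}
\mathcal M(JD^+\pi^-)=\frac1{f_\pi}\left[\Omega(E)\,\mathcal M_D+g\,\frac{\vec q\cdot\vec{\mathcal M}_{D^*}}{E-\Delta_*}\right],\qquad
\Delta_*=m_{D^{*0}}-m_{D^+}=137.2~{\rm MeV}.\label{M3}
\end{equation}
At leading order in the chiral expansion $\Omega=1$. The two terms are different partial waves of the pion and do not interfere in the energy spectrum. Let $\Gamma_X(T)=2\pi\rho(T)\sum|\mathcal M_X|^2$ be the two-body width at energy release $T$. The pion phase space is $q/2\pi$, so
\begin{equation}
\frac{d\Gamma(JD^+\pi^-)}{dE}=\frac q{4\pi^2f_\pi^2}\left[|\Omega|^2\,\Gamma_D(\Delta-E)+\frac{g^2q^2}{3(E-\Delta_*)^2}\,\Gamma_{D^*}(\Delta-E)\right].\label{spectrum}
\end{equation}

The largest known correction to $\Omega=1$ is $S$-wave $D\pi$ rescattering, which we estimate separately. The contact term has opposite signs in $\Bz\to JD^+\pi^-$ and $B^-\to JD^0\pi^-$, and the second final state is pure $I=3/2$. The $I=3/2$ part of the first amplitude is one third of the second amplitude. Hence
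\begin{equation}
\Omega=\tfrac43\,\Omega_{1/2}-\tfrac13\,\Omega_{3/2}\,.
\end{equation}
For $\Omega_I$ we resum the Weinberg--Tomozawa interaction, in a simplified form of the method of \cite{unit}:
\begin{equation}
\Omega_I=\frac1{1-t_I(\kappa+iq)}\,,\qquad t_{1/2}=-2t_{3/2}=\frac E{2\pi f_\pi^2}\,.\label{omega}
\end{equation}
The scattering amplitude $t_I\Omega_I$ is unitary, and $\Omega_I(0)=1$. We fix $\kappa=0.23$ GeV from the scattering length $a_{1/2}=0.37$ fm extracted from lattice data \cite{liu}. This gives $a_{3/2}=-0.11$ fm, against $-0.10$ fm in \cite{liu}. Equation (\ref{omega}) is a model of the higher orders, and results that use it are shown in square brackets.

Angular momentum makes $\eta_cD$ an $S$ wave and $J/\psi D$, $\eta_cD^*$ $P$ waves, while $J/\psi D^*$ starts in the $S$ wave. Continuing each two-body width by its threshold law $T^{L+1/2}$ and integrating (\ref{spectrum}), we obtain
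\begin{align}
\BR(J/\psi D^+\pi^-)&=0.014\;\BR(J/\psi D^{*0})+0.005\,[0.017]\;\BR(J/\psi D^0)\,,\nonumber\\
\BR(\eta_cD^+\pi^-)&=0.047\,[0.12]\;\BR(\eta_cD^0)+0.014\;\BR(\eta_cD^{*0})\,.\label{sumrules}
\end{align}
Apart from the threshold law, these relations do not depend on how the charm pair is produced. With the LHCb limit, the first one bounds the $S$-wave $D\pi$ part of $\BR(J/\psi D^+\pi^-)$ by $5\times10^{-9}$ $[1.6\times10^{-8}]$.

At leading power only the first term on each line of (\ref{sumrules}) survives. Rules 1, 2 and 4 give its normalization (see the Appendix):
\begin{gather}
\mathcal M(\eta_cD^0)=F_d\,\mathcal M_0\,,\qquad
\mathcal M(J/\psi D^{*0})=\tfrac13(2F_e-F_d)\,\mathcal M_0\;\vec\epsilon^{\,*}\!\cdot\vec e^{\,*}\,,\nonumber\\
\mathcal M_0=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\;a\,\Phi^2\left(C_1+\tfrac34C_2\right).\label{M0}
\end{gather}
For $F_d=1$, $F_e=0$ this is the threshold limit of the diagrams of \cite{ELY1}. We take $C_1=1.14$ and $C_2=-0.32$ at the scale $2m$, $|V_{ud}|=0.974$, $f_B=0.190$ GeV and $f_D=0.212$ GeV. The two-body branching ratios are then $1.7\times10^{-7}$ and $3.9\times10^{-8}$, close to the values $1.5\times10^{-7}$ and $6.5\times10^{-8}$ of \cite{ELY1}. For the three-body modes we get
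\begin{equation}
\BR(J/\psi D^+\pi^-)=5.7\times10^{-10}\,,\qquad
\BR(\eta_cD^+\pi^-)=8.0\times10^{-9}~[2.0\times10^{-8}]\,.\label{BRnl}
\end{equation}
The ratio $\Gamma(\eta_cD^+\pi^-)/\Gamma(\eta_cD^+e\bar\nu)\simeq1100\,[2800]$ is independent of $a$, and so of $m$, $f_\psi$ and the explicit factor $\alpha_s$.

The accuracy of (\ref{BRsl}) and (\ref{BRnl}) is that of a leading-order calculation, and the hierarchy (\ref{scales}) is marginal for charm. Varying the scale of $\alpha_s$ from $m$ to $4m$, or $m$ from 1.4 to 1.7 GeV, multiplies the rates by factors between 0.6 and 1.9. Varying $\Phi^2$ from $f_D^2m_D$ to $f_B^2m_B$ changes the nonleptonic rates by a further factor of 2.3 either way. We have treated the $\eta_c$ as stable and neglected $J/\psi$ production by a photon, which is of relative order $N\alpha/\alpha_s$.

Two corrections that we have not computed deserve mention. The first is the $1/N$ terms in (\ref{largeN}), whose coefficients need not be small at the lowest $T$. A value $F_e=\pm1/3$ would multiply one of the two rates $J/\psi D^+e\bar\nu$, $J/\psi D^+\pi^-$ by 2.8 and the other by 0.11. The second is the $P$-wave terms in (\ref{sumrules}), which are formally of relative order $\Delta/m$. If all four two-body rates are taken from \cite{ELY1}, eq.~(\ref{sumrules}) gives $1.3\,[2.2]\times10^{-9}$ for $J/\psi D^+\pi^-$ and $0.9\,[2.0]\times10^{-8}$ for $\eta_cD^+\pi^-$. In either case the $J/\psi$ rate stays more than an order of magnitude below that of \cite{ELY2}. Neither correction affects the leading-power bound (\ref{bound}).

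In conclusion, the decays (\ref{sl}) and (\ref{nl}) can be calculated in QCD without a model of the hadrons. The leading-order branching ratios compare with the earlier ones as follows:
\begin{center}
\begin{tabular}{lccl}
mode&Ref.~\cite{ELY2}&this work&dominant amplitude\\ \hline
$J/\psi D^+e\bar\nu$&$\simeq10^{-13}$&$3\times10^{-13}$&vector current\\
$\eta_cD^+e\bar\nu$&$\simeq10^{-13}$&$7\times10^{-12}$&axial charge\\
$J/\psi D^+\pi^-$&$3.1\times10^{-8}$&$6\times10^{-10}$&$W$ exchange, $D^*$ pole\\
$\eta_cD^+\pi^-$&$3.5\times10^{-8}$&$8\times10^{-9}\,[2\times10^{-8}]$&$W$ exchange, contact term
\end{tabular}
\end{center}
The rough agreement in the last line is accidental, since the mechanism of \cite{ELY2} yields only $1.5\times10^{-10}$ there. The $\eta_c$ modes exceed the $J/\psi$ ones by about an order of magnitude, where the model had them equal. If $J/\psi D^+\pi^-$ is observed, eqs.~(\ref{spectrum}) and (\ref{sumrules}) predict that it will be accompanied by two-body decays at least about 60 times more frequent.

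\newpage
\noindent{\large\bf Appendix}

\medskip\noindent
{\it Rule 1.} Let $n=(1,\vec0)$. The $b$ quark has momentum $3mn$, each charm quark has $mn$, and the gluon has $k=2mn$. Light quark momenta are negligible. The current $j^\nu=\bar u_2\gamma^\nu v$ of a pair at rest is spatial, so $\sla j$ anticommutes with $\sla n$. Using $\sla n\,u=u$ for the heavy spinors, emission from the four legs gives
\begin{align}
b:&\quad\frac{m\sla n+3m}{m^2-9m^2}\,\sla j\,u_b=-\frac{\sla j\,u_b}{4m}\,,&
c_1:&\quad\bar u_1\sla j\;\frac{3m\sla n+m}{9m^2-m^2}=-\frac{\bar u_1\sla j}{4m}\,,\nonumber\\
u:&\quad-\frac{\sla k\,\sla j}{k^2}\,u=-\frac{\sla n\,\sla j}{2m}\,u\,,&
d:&\quad\bar d\,\frac{\sla j\,\sla k}{k^2}=\bar d\,\frac{\sla j\,\sla n}{2m}\,.
\end{align}
In the chiral basis a static spinor is $(\xi,\xi)/\sqrt2$, and $\sla n\,\sla j={\rm diag}(\vec\sigma\cdot\vec j,\,-\vec\sigma\cdot\vec j)$. The left-handed components give (\ref{r1}). Every propagator is off shell by $O(m^2)$, so the vertex is local.

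\medskip\noindent
{\it Rule 2.} At leading order in $v$ the cluster has the spin-independent potential $V=\alpha_s\sum_{i<j}T_i\cdot T_j/r_{ij}$. It is symmetric in $c_1,c_2$, so we may treat them as distinguishable and antisymmetrize the final state. The colour triplet sector is spanned by $|A\rangle$ and $|B\rangle$, in which the antiquark forms a singlet with $c_1$ and $c_2$ respectively. Their overlap is $\langle A|B\rangle=1/N$.

The pair $c_2\bar c$ is created as an octet, and $3\otimes8$ contains one triplet. For every weak vertex the triplet component is therefore proportional to
\begin{equation}
|s\rangle=|A\rangle-|B\rangle/N\qquad\text{at}\qquad \vec r_1=\vec r_2=0\,,
\end{equation}
where $\vec r_i$ is the position of $c_i$ relative to $\bar c$. Let $|{\rm out},A\rangle$ and $|{\rm out},B\rangle$ be the exact scattering states with the corresponding pair bound. Define
\begin{equation}
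F_d=\frac{\langle{\rm out},A|s\rangle}{\psi(0)\,(1-1/N^2)}\,,\qquad
F_e=-\frac{\langle{\rm out},B|s\rangle}{\psi(0)\,(1-1/N^2)}\,,
\end{equation}
the sign coming from Fermi statistics. Without rescattering $F_d=1$ and $F_e=0$. The colour and spin wave functions of $J$ are $\delta_{ij}/\sqrt N$ and $M^\dagger/\sqrt2$. Binding $c_1$ to $\bar c$ joins the two spin lines into $\sigma^iMX^{ia}$, while binding $c_2$ closes a trace $\Tr(\sigma^iM)$. This gives (\ref{r2}).

The colour Fierz identity yields, with $\lambda=C_F\alpha_s$,
\begin{equation}
V|A\rangle=-\frac\lambda{r_1}|A\rangle+\frac{\lambda N}{N^2-1}\left(\frac1{r_{12}}-\frac1{r_2}\right)\left(|B\rangle-\frac{|A\rangle}N\right),
\end{equation}
and the same equation with $A\leftrightarrow B$, $1\leftrightarrow2$. At fixed $\lambda$, these equations, the overlap and $|s\rangle$ are all invariant under $N\to-N$, $|B\rangle\to-|B\rangle$. Order by order in $1/N$, $F_d$ is thus even and $F_e$ odd. At $N=\infty$ the two channels decouple and the unbound quark is free, so $F_d=1$ and $F_e=0$. This establishes (\ref{largeN}).

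\medskip\noindent
{\it Rules 3 and 4.} Equation (\ref{r3}) is the normalization of the Isgur--Wise function at zero recoil \cite{hqs}. The recoil here is $w-1=O(\Delta/m)$.

For the four-quark operators, heavy quark spin symmetry and rotational invariance leave four reduced matrix elements: $Y=1$ or $\vec\sigma$, with two colour structures each. By heavy flavour symmetry and isospin they equal the isovector $B\to B$ matrix elements that enter $\tau(B^+)/\tau(B^0)$. These are parametrized by $\tilde B_{1,2}$ and $\tilde\epsilon_{1,2}$. At the scale 1.5 GeV the sum rules of \cite{bag} give $\tilde B_{1,2}=1$ and $\tilde\epsilon_{1,2}=0$ within uncertainties of about 0.02, which are the vacuum insertion values. Inserting the vacuum with $\langle0|d^\dagger_\gamma b_\beta|\Bz\rangle=\frac14f_B\sqrt{m_B}\,\delta_{\beta\gamma}$, and its analogue for $D^{(*)0}$, gives (\ref{r4}).

\medskip\noindent
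{\it Equation (\ref{M0}).} The weak vertex is $\sqrt2\,G_FV_{cb}V_{ud}^*\,(c_1^\dagger\bar\sigma^\mu b)(d^\dagger\bar\sigma_\mu u)$ with colour matrix $\mathcal C=C_1+C_2P$. Label the heavy and light lines by $h$ and $l$. The matrix $\bar\sigma^\mu\otimes\bar\sigma_\mu=1-\vec\sigma_h\cdot\vec\sigma_l$ is proportional to the spin singlet projector, so next to it $\vec\sigma_l$ can be replaced by $-\vec\sigma_h$. Rule 1 then gives
\begin{equation}
X^{ia}=(\bar\sigma^\mu\sigma^i\otimes\bar\sigma_\mu)\;\mathcal C\,(T_h^a+2T_l^a)+(\sigma^i\bar\sigma^\mu\otimes\bar\sigma_\mu)\;(T_h^a-2T_l^a)\,\mathcal C\,.
\end{equation}
After multiplying by the $T_h^a$ of rule 2, we need
\begin{align}
W[T_h^a\,\mathcal C\,T_h^a]&=W[T_h^aT_l^a\,\mathcal C]=C_FC_1/N\,,\nonumber\\
W[T_h^a\,\mathcal C\,T_l^a]&=W[T_h^aT_h^a\,\mathcal C]=C_F(C_2+C_1/N)\,.
\end{align}
For $N=3$ the two terms of $X^{ia}$ thus have colour weights $C_F(C_1+2C_2)$ and $C_F(C_2-C_1/3)$. Their spin factors in (\ref{r4}) are $\bar\sigma^\mu\sigma^i\bar\sigma_\mu=2\sigma^i$ and $\sigma^i\bar\sigma^\mu\bar\sigma_\mu=-2\sigma^i$. Collecting all factors,
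\begin{equation}
\mathcal M=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,\frac{a\,\Phi^2}8\left(\tfrac43C_1+C_2\right)\Tr(H\Sigma^i\sigma^i)\,.
\end{equation}
The trace is $6F_d$ for $\eta_cD$ and $2(2F_e-F_d)\,\vec\epsilon^{\,*}\!\cdot\vec e^{\,*}$ for $J/\psi D^*$, which gives (\ref{M0}).

\medskip\noindent
{\it Integrals.} With energies in GeV, $T=\Delta-E$ and $m_\pi\le E\le\Delta$, the integrals behind (\ref{sumrules}) and the emission rates are
\begin{equation*}
\begin{array}{lll}
\eta_c:\ \int qT^{1/2}dE=0.0209, &\int\frac{q^3T^{3/2}dE}{(E-\Delta_*)^2}=0.0136, &\int qE^2T^{1/2}dE=1.85\times10^{-3},\\[8pt]
J/\psi:\ \int qT^{3/2}dE=6.0\times10^{-4}, &\int\frac{q^3T^{1/2}dE}{(E-\Delta_*)^2}=0.0374, &\int q^3T^{1/2}dE=2.5\times10^{-4}.
\end{array}
\end{equation*}
Inserting $|\Omega|^2$ multiplies the entries of the first column by 2.5 and 3.4. The physical energy releases are 0.431, 0.318, 0.289 and 0.176 GeV for $\eta_cD^0$, $J/\psi D^0$, $\eta_cD^{*0}$ and $J/\psi D^{*0}$. In each term of (\ref{spectrum}) we use the reduced mass of the corresponding two-body decay; the difference is $O(\Delta/m)$.

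\begin{thebibliography}{99}
\bibitem{hou} C.-H.~V.~Chang and W.-S.~Hou, Phys. Rev. D {\bf 64} (2001) 071501.
\bibitem{belle} Belle Collaboration, Phys. Rev. D {\bf 71} (2005) 091107; BaBar Collaboration, Phys. Rev. D {\bf 71} (2005) 091103.
\bibitem{lhcb} LHCb Collaboration, JHEP {\bf 02} (2024) 032, arXiv:2308.06162.
\bibitem{ELY2} G.~Eilam, M.~Ladisa and Y.-D.~Yang, hep-ph/0112011.
\bibitem{ELY1} G.~Eilam, M.~Ladisa and Y.-D.~Yang, Phys. Rev. D {\bf 65} (2002) 037504, hep-ph/0107043.
\bibitem{LLQ} Y.~Li, C.-D.~L\"u and C.-F.~Qiao, hep-ph/0512347.
\bibitem{incl} {\it Probing intrinsic charm with semileptonic $B$ decays}, hep-ph/0201159; {\it Massive $c$-quark contributions to semileptonic $b$-quark decay near threshold}, hep-ph/0611047; {\it Complete $O(\alpha_s^2)$ corrections to the leptonic invariant mass spectrum in $b\to X_cl\bar\nu_l$ decay}, arXiv:2411.12866.
\bibitem{nrqcd} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51} (1995) 1125; N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Nucl. Phys. B {\bf 566} (2000) 275. For the weak-coupling hierarchy in $B$ decays to charmonium see M.~Beneke and L.~Vernazza, Nucl. Phys. B {\bf 811} (2009) 155.
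\bibitem{hqs} M.~A.~Shifman and M.~B.~Voloshin, Sov. J. Nucl. Phys. {\bf 47} (1988) 511; N.~Isgur and M.~B.~Wise, Phys. Lett. B {\bf 232} (1989) 113.
\bibitem{chiral} M.~B.~Wise, Phys. Rev. D {\bf 45} (1992) R2188; G.~Burdman and J.~F.~Donoghue, Phys. Lett. B {\bf 280} (1992) 287; T.-M.~Yan et al., Phys. Rev. D {\bf 46} (1992) 1148.
\bibitem{EGN} D.~H.~Evans, B.~Grinstein and D.~R.~Nolte, Nucl. Phys. B {\bf 577} (2000) 240.
\bibitem{volo} M.~B.~Voloshin, Phys. Lett. B {\bf 476} (2000) 297, hep-ph/0001057.
\bibitem{bag} M.~Black, M.~Lang, A.~Lenz and Z.~W\"uthrich, JHEP {\bf 04} (2025) 081, arXiv:2412.13270; M.~Kirk, A.~Lenz and T.~Rauh, JHEP {\bf 12} (2017) 068.
\bibitem{hpqcd} D.~Hatton et al. (HPQCD), Phys. Rev. D {\bf 102} (2020) 054511.
\bibitem{unit} M.-L.~Du, F.-K.~Guo and U.-G.~Mei{\ss}ner, arXiv:1903.08516.
\bibitem{liu} L.~Liu, K.~Orginos, F.-K.~Guo, C.~Hanhart and U.-G.~Mei{\ss}ner, Phys. Rev. D {\bf 87} (2013) 014508, arXiv:1208.4535.
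\end{thebibliography}

\end{document}
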